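\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools,enumitem,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\CPWL}{\mathrm{CPWL}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Err}{Err}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

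\begin{document}
\title[Sharp density of CPWL functions]{Sharp quantitative density of piecewise
linear functions for the Hessian--Schatten variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how well a function with bounded Hessian--Schatten variation can be
approximated by continuous piecewise linear (CPWL) functions whose
$1$-Hessian--Schatten variation does not exceed its own. The size of a CPWL
function is measured by the area $S$ of the set where its gradient jumps. On
bounded convex sets we obtain an $L^1$ error of order $1/S$, with no smoothness
assumption, and we prove a localized version of this estimate in every open
set. This extends and quantifies the density theorem of Ambrosio, Brena and
Conti. In every dimension $d\ge3$ the rate $1/S$ is optimal, already for smooth
compactly supported functions. The obstruction is the non-integrability of the
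eigenspaces of the Hessian.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
In the variational approach to inverse problems and to learning, an unknown
function is recovered by minimizing the sum of a data term and a regularizer.
One such regularizer is the $1$-Hessian--Schatten variation
$|\D^2_1f|(\Omega)$, which for smooth $f$ is the integral over
$\Omega\subseteq\R^d$ of the sum of the moduli of the eigenvalues of
$\nabla^2f$. We call it the \emph{energy} of $f$. In practice one minimizes
among continuous piecewise linear (CPWL) functions. This is justified by the
theorem of Ambrosio, Brena and Conti \cite[Theorems 2.2 and 2.4]{ABC}: on
$\Omega=(0,1)^d$, every function with finite energy is an $L^1$ limit of CPWL
functions whose energies converge to its own. The statement had been
conjectured, and proved for $d=2$, by Ambrosio, Aziznejad, Brena and Unser
\cite{AABU}.

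This theorem leaves three questions open.
\begin{enumerate}[label=\roman*)]
\item Does it hold in every open set?
\item How large must a CPWL function be in order to reach a given accuracy?
\item Does the control of the energy slow down the approximation?
\end{enumerate}
We measure the size of a CPWL function $u$ by the area $\HH^{d-1}(\Sigma_u)$ of
its \emph{crease set} $\Sigma_u$, where $\nabla u$ jumps. On uniform
triangulations with mesh size $\eps$, such as those of \cite{ABC}, this area is
at most of order $1/\eps$. For $\Omega$ bounded, open and convex, set
\[
\Err(S):=\sup_{|\D^2_1f|(\Omega)\le1}\ \inf\big\{\|u-f\|_{L^1(\Omega)}:
u\in\CPWL(\Omega),\ |\D^2_1u|(\Omega)\le1,\ \HH^{d-1}(\Sigma_u)\le S\big\}.
\]
Theorem~\ref{thm:main} answers the first question positively.
Theorems~\ref{thm:convex} and~\ref{thm:lower} answer the other two:
\begin{equation}\label{eq:intro}
\frac{c(\Omega)}S\le\Err(S)\le\frac{C(\Omega)}S
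\qquad\text{for every $S\ge1$ and $d\ge3$.}
\end{equation}
The upper bound holds for $d=2$ as well.

No rate is stated in \cite{ABC}. The proof there bounds the excess of energy
by $C(\omega(\delta)+\eps/\delta)$, with $\omega$ the modulus of continuity of
the Hessian. For $C^3$ functions this gives $S^{-1/2}$. On the other hand,
mollification followed by interpolation on a uniform mesh gives an error of
order $S^{-2}$, but multiplies the energy by a constant. By \eqref{eq:intro},
bringing this constant down to $1$ halves the exponent when $d\ge3$.

For first order energies, related density results are in \cite{KR,BI}, and an
interpolation operator that does not increase a total variation is constructed
in \cite{BNS}. We know of no earlier rate for $\Err$.

We do not determine the optimal exponent for $d=2$. Nor do we determine the
optimal rate in terms of the number $N$ of convex pieces. We only show that for
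$d\ge3$ it is no better than $N^{-2/(d+1)}$, which rules out the usual rate
$N^{-2/d}$.

We now describe the proofs.

\subsection*{Quantitative density of CPWL functions}
As in \cite{AABU,ABC}, the creases have to follow the eigenspaces of the
Hessian. A crease tilted by an angle $\theta$ wastes only a fraction
$\theta^2$ of its energy, and the task is to make every error quadratic in this
sense. To this end we build the approximation from sums and compositions of
functions of one variable. The proof, in Section~\ref{sec:upper}, has three
parts.

\medskip\noindent\textbf{Part 1} (Section~\ref{sec:round}) replaces a convex
function of one variable by a CPWL function whose creases become denser near
the boundary of a cube. The refinement is modelled on the branching
construction of Kohn and M\"uller \cite{KM}.

\medskip\noindent\textbf{Part 2} (Section~\ref{sec:cube}) treats an analytic
function in a cube, one Taylor monomial at a time. Products are computed
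through piecewise linear squares, as in Yarotsky's work on ReLU networks
\cite{Yar}. Here the squares are borrowed from the quadratic part of the
function. The factors are multiplied in increasing order of the moduli of the
eigenvalues, so that no non-degeneracy assumption is needed.

\medskip\noindent\textbf{Part 3} (Sections~\ref{sec:smooth}
and~\ref{sec:proof}) smooths $f$ with an analytic kernel with polynomial tails.
Where the eigenspaces vary, smoothing lowers the energy. This gain pays for the
tilt of the creases in Part~2.

\subsection*{Optimality of the rate}
In Section~\ref{sec:lower} we take $f$ whose Hessian has, in a ball, exactly
one positive eigenvalue, with unit eigenvector $n$. Suppose that $u$
approximates $f$ and its energy within $\eta$. A duality argument, familiar
from the theory of Michell trusses \cite{BGS}, shows that $n\cdot\nabla(u-f)$
has variation $O(\sqrt\eta)$ along $n^\perp$. If $n^\perp$ is not integrable, a
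commutator estimate in the style of H\"ormander \cite{Hor} transfers this
information to the direction $n$. The transferred estimate forces the creases
of $u$ to be at distance $O(\eta)$ from each other.

\section{Preliminaries}
Throughout, $d\ge2$ and $|A|$ is the Lebesgue measure of a set $A$. Unless
otherwise stated, $c,C>0$ depend only on $d$, and $a\simeq b$ means
$cb\le a\le Cb$.

\subsection{Hessian--Schatten variation}
For a symmetric matrix $A$, let $|A|_1$ be the sum of the moduli of its
eigenvalues, and let $A\cdot B:=\operatorname{tr}(AB)$. We write $\BH(\Omega)$
for the space of $f\in L^1_\loc(\Omega)$ whose distributional Hessian $\D^2f$
is a finite measure. The variation of $\D^2f$ with respect to $|\cdot|_1$ is
denoted by $|\D^2_1f|$. On open sets it is lower semicontinuous under
$L^1_\loc$ convergence; see \cite{AABU}. Diagonalizing the density of $\D^2f$
in a Borel way, we find a positive measure $\mm_f$ on
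$\Omega\times S^{d-1}\times\{\pm1\}$, with first marginal $|\D^2_1f|$, such that
\[
\D^2f=\int\tau\,\nu\otimes\nu\,\delta_z\dd\mm_f(z,\nu,\tau).
\]
We always use the same diagonalization rule, so that $\mm_f$ depends locally on
$f$.

We use two standard inequalities, for $U$ bounded, open and convex and
$f\in\BH(U)$. Poincar\'e's inequality gives
$\|f-\ell\|_{W^{1,1}(U)}\le C(U)|\D^2_1f|(U)$, where $\ell$ is the affine
function with the same mean and the same mean gradient as $f$. The
interpolation inequality reads
\begin{equation}\label{eq:interp}
\|\nabla f\|_{L^1(U)}\le C(U)\big(t^{-1}\|f\|_{L^1(U)}+t\,|\D^2_1f|(U)\big),
\qquad 0<t\le1.
\end{equation}

\subsection{CPWL functions and their defect}
\begin{definition}
A function $u\in C(\Omega)$ is in $\CPWL_\loc(\Omega)$ if each compact subset
of $\Omega$ is covered by finitely many simplexes on which $u$ is affine.
Following \cite{ABC}, it is in $\CPWL(\Omega)$ if it is affine on
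$T\cap\Omega$ for every simplex $T$ of a locally finite triangulation of
$\R^d$. The crease set $\Sigma_u$ is the set of points of $\Omega$ having no
neighbourhood on which $u$ is affine.
\end{definition}
The two classes agree for $\Omega=\R^d$. If $\Omega$ is bounded and $u$ is
$\CPWL_\loc$ near $\overline\Omega$, then $u\in\CPWL(\Omega)$. Both classes are
stable under linear combinations and maxima. The Hessian of such a function is
$\D^2u=[\nabla u]\otimes\nu\,\HH^{d-1}|_{\Sigma_u}$, where the jump
$[\nabla u]$ is parallel to the normal $\nu$.

Let $\sigma=\diag(\sigma_1,\dots,\sigma_d)$ with $\sigma_a\in\{\pm1\}$, and let
$\Pi_\tau$ be the orthogonal projection onto its eigenspace with eigenvalue
$\tau=\pm1$. The function
\[
\fd(A):=|A|_1-\sigma\cdot A
\]
is subadditive and positively $1$-homogeneous, so it can be applied to
measures. Moreover
\begin{equation}\label{eq:defect}
0\le\fd(A)\le2|A|_1,\qquad \fd(\tau\,\xi\otimes\xi)=2|\Pi_{-\tau}\xi|^2 .
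\end{equation}
The \emph{defect} of $u\in\BH(P)$ is
$\df(u):=\fd(\D^2u)(P)=|\D^2_1u|(P)-\sigma\cdot\D^2u(P)$.

\subsection{Triangulations}\label{sec:triang}
Consider a locally finite tiling of $\Omega$ by closed dyadic cubes, in which
touching cubes have comparable sizes. It can be refined to a conforming
triangulation in the usual way. Call a $k$-dimensional face of a cube minimal
if it contains no smaller $k$-dimensional face of another cube. For
$k=1,\dots,d$, triangulate each minimal $k$-face by joining its centre to the
simplexes of its boundary. Every resulting $d$-simplex $T$ inside a cube $Q$
satisfies $|T|\simeq|Q|$.

Given a triangulation, $Iw$ denotes the CPWL function that interpolates $w$ at
the vertices. If $w\in C^2(T)$ and $|T|\simeq(\diam T)^d$, then on $T$ (see
\cite{Cia})
\begin{equation}\label{eq:P1}
|Iw-w|+\diam T\,|\nabla(Iw-w)|\le C(\diam T)^2\|\nabla^2w\|_{L^\infty(T)}.
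\end{equation}

\section{Quantitative density of CPWL functions}\label{sec:upper}
In the main result, $\delta$ is a local length scale and $\eta$ is a local
accuracy.

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^d$ be open. Let $\delta:\Omega\to(0,\infty)$ be
$1$-Lipschitz, with $B_{\delta(x)}(x)\subseteq\Omega$ for all $x$. Let
$\eta:\Omega\to(0,1]$ be continuous, with $\frac12\le\eta(y)/\eta(x)\le2$
whenever $|y-x|\le\delta(x)/2$. For every $f\in\BH(\Omega)$ there is
$u\in\CPWL_\loc(\Omega)$ such that
\begin{align}
|\D^2_1u|(\Omega)&\le\int_\Omega(1+\eta)\dd|\D^2_1f|,\label{eq:m1}\\
\int_\Omega\frac{|u-f|}{\eta\,\delta^2}\dd x&\le C|\D^2_1f|(\Omega),\label{eq:m2}\\
\HH^{d-1}(\Sigma_u\cap A)&\le C\int_{A^*}\frac{\mathrm dx}{\eta\,\delta}
\qquad\text{for every }A\subseteq\Omega,\label{eq:m3}
\end{align}
where $A^*:=\bigcup_{x\in A}B_{\delta(x)/2}(x)$. If $f\in C^2(\Omega)$, then
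also $|u-f|\le C\eta\delta^2\|\nabla^2f\|_{L^\infty(\Omega)}$.
\end{theorem}
The proof is given in Section~\ref{sec:proof}. We first derive its
consequences.

\begin{remark}
Take $\delta=\min\{1,\dist(\cdot,\R^d\setminus\Omega)\}$ and constants
$\eta\to0$. Then $\|u-f\|_{L^1(\Omega)}\to0$, and
$|\D^2_1u|(\Omega)\to|\D^2_1f|(\Omega)$ by \eqref{eq:m1} and lower
semicontinuity. So $\CPWL_\loc(\Omega)$ is dense in energy in $\BH(\Omega)$
for every open set $\Omega$.

For $f\in C^2_c(\R^d)$ the convergence is uniform, and
$|\D^2_1u|\rightharpoonup|\D^2_1f|$ as measures, again by lower semicontinuity.
A cut-off and a diagonal argument then recover \cite[Theorem 2.2]{ABC}. The
next theorem contains \cite[Theorem 2.4]{ABC}.
\end{remark}

\begin{theorem}\label{thm:convex}
Let $\Omega\subseteq\R^d$ be bounded, open and convex. For every
$f\in\BH(\Omega)$ and $S>0$ there is $u\in\CPWL(\Omega)$ with
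\[
\HH^{d-1}(\Sigma_u)\le S,\qquad |\D^2_1u|(\Omega)\le|\D^2_1f|(\Omega),\qquad
\|u-f\|_{L^1(\Omega)}\le\frac{C(\Omega)}S\,|\D^2_1f|(\Omega).
\]
\end{theorem}
\begin{proof}
Constants may depend on $\Omega$. We can assume that $B_1(0)\subseteq\Omega$,
that $|\D^2_1f|(\Omega)=1$ and, subtracting an affine function, that
$\|f\|_{W^{1,1}(\Omega)}\le C$. Let $\gamma$ be the Minkowski functional of
$\Omega$ and $\delta:=1-\gamma$. For $a\in(0,\frac12]$ put
$p(t):=\min\{1,at^{-1/2}\}$ and $\eta:=\frac13p(\delta)$. These $\delta$ and
$\eta$ are admissible in Theorem~\ref{thm:main}.

We first lower the energy near $\partial\Omega$ by averaging dilations. Set
$f_t(x):=(1-t)^{d-2}f((1-t)x)$ for $0\le t<\frac12$, and $f_t:=0$ for
$t\ge\frac12$. Then $\|f_t-f\|_{L^1}\le C\min\{t,1\}$, and
$|\D^2_1f_t|(A)=|\D^2_1f|((1-t)A)$ for $t<\frac12$. Let $T,T'$ be independent
positive random variables with $\mathbb P(T>t)=\mathbb P(T'>t)=p(t)$, and let
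$g:=\mathbb Ef_T$. Then $\|g-f\|_{L^1}\le C\int_0^1p\le Ca$.

If $z=(1-t)x$ with $x\in\Omega$, then $\delta(x)\ge\delta(z)-t>0$. Hence
\[
\int_\Omega(1+\eta)\dd|\D^2_1g|\le\int_\Omega\mathbb E\Big[\mathbf 1_{\{T<\delta(z)\}}
\big(1+\tfrac13p(\delta(z)-T)\big)\Big]\dd|\D^2_1f|(z).
\]
The expectation is at most
\[
1-p(\delta)+\tfrac13\mathbb P(T+T'>\delta)\le1-p(\delta)+\tfrac23p(\delta/2)\le1 .
\]
So Theorem~\ref{thm:main}, applied to $g$, gives $v\in\CPWL_\loc(\Omega)$ with
$|\D^2_1v|(\Omega)\le1$. Since $\eta\delta^2\le a$, also
$\|v-f\|_{L^1}\le Ca$.

The dilation $u:=v_{a^2}$ belongs to $\CPWL(\Omega)$ and has energy at most
$1$. It satisfies
$\|u-f\|_{L^1}\le\|(v-f)_{a^2}\|_{L^1}+\|f_{a^2}-f\|_{L^1}\le Ca$. Since
$(1-a^2)\Omega=\{\delta>a^2\}$, estimate \eqref{eq:m3} gives
\[
\HH^{d-1}(\Sigma_u)\le C\int_{\{\delta>a^2/2\}}\frac{\mathrm dx}{\eta\delta}
\le\frac Ca\int_\Omega\delta^{-1/2}\dd x=:\frac{C'}a .
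\]
We choose $a=C'/S$ if $S\ge2C'$. For smaller $S$ we take $u=0$.
\end{proof}

\subsection{Rounding of convex functions}\label{sec:round}
In this subsection and the next, $P$ is an open cube of diameter $1$ centred at
the origin, with any orientation. Thus $|z|\le\frac12$ on $P$. We fix
$\sigma$ as in \eqref{eq:defect}, and $\eps\in(0,\eps_0]$ with
$\eps_0=\eps_0(d)$ small. Let $s:=\dist(\cdot,\partial P)$ and let $J$ be the
least integer with $3^{-J}\le\eps^2$. We divide $P$ into the layers
\[
P_j:=\{3^{-j-1}\le s<3^{-j}\}\quad(0\le j<J),\qquad P_J:=\{0<s<3^{-J}\}.
\]
A \emph{step} is a number $h\in[\eps,\eps^{7/8}]$. We write $h_j:=2^{-j}h$ and
$\theta_j:=3^jh_j$. Since $\frac32\le3^{3/8}$ and $3^J\le3\eps^{-2}$, for
$j\le J$ we have
\begin{equation}\label{eq:sums}
\theta_j\le2\eps^{1/8}\le\frac1{48},\qquad
\sum_j\frac{3^{-j}}{h_j}\le\frac3h,\qquad
\sum_j3^{-j}\theta_j^2=\sum_jh_j\theta_j\le4h^2 .
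\end{equation}
Errors are measured in the norm
\[
\|g\|_h:=\max_{0\le j\le J}\big\|h_j^{-2}|g|+h_j^{-1}|\nabla g|\big\|_{L^\infty(P_j)}.
\]

\begin{lemma}\label{lem:round}
Let $h$ be a step and let $\phi\in C^2(\R)$ satisfy $\frac12\le\phi''\le2$. Let
$X\in\CPWL(P)$ satisfy $|\nabla X-\xi|\le\frac14$ for some unit vector $\xi$.
There is $F\in\CPWL(P)$, denoted by $\langle\phi(X)\rangle$, such that
\begin{enumerate}[label=\rm\roman*)]
\item $\|F-\phi(X)\|_h\le C$;
\item $\HH^{d-1}(\Sigma_F\setminus\Sigma_X)\le C/h$;
\item $\D^2F=\zeta\,\D^2X+\mu$, where $\zeta$ is a Borel function with
$|\zeta-\phi'(X)|\le2h$ and
\[
\fd(\tau\mu)(P)\le C\big(\|\Pi_{-\tau}\nabla X\|_\infty^2+h^2\big)
\qquad\text{for }\tau=\pm1.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T_t$ be the affine function tangent to $\phi$ at $t$, so that
\begin{equation}\label{eq:tangent}
\tfrac14(x-t)^2\le\phi(x)-T_t(x)\le(x-t)^2 .
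\end{equation}
The functions $\phi_j:=\max_{t\in h_j\Z}T_t$ satisfy
$\phi-h_j^2/4\le\phi_j\le\phi_{j+1}\le\phi$. Put
$\beta_j:=h_j^2(3^{j+1}s-1)_+$, note that $|\nabla\beta_j|\le3h_j\theta_j$, and
define
\[
F:=\max\{\phi_j(X),\ \phi_{j+1}(X)-\beta_j\}\ \text{ on }P_j\ (j<J),\qquad
F:=\phi_J(X)\ \text{ on }P_J .
\]
Near $\{s=3^{-j}\}$ we have $\beta_j>h_j^2$, so the $j$-th formula reduces to
$\phi_j(X)$. This is also the value of the $(j-1)$-th formula on
$\{s\le3^{-j}\}$. Hence $F$ is CPWL, and the $j$-th formula holds in a
neighbourhood of $P_j$.

In that neighbourhood we write $F=\max_tF_t$, with $F_t:=T_t(X)-b_t$. Here
$b_t:=0$ for $t\in h_j\Z$ and, if $j<J$, $b_t:=\beta_j$ for
$t\in h_{j+1}\Z\setminus h_j\Z$. Call $t$ \emph{active} at $z$ if
$F_t(z)=F(z)$. In that case $|t-X(z)|\le h_j$ by \eqref{eq:tangent}. Since
$\nabla F_t=\phi'(t)\nabla X-\nabla b_t$, item i) follows.

Let $\Gamma_j$ be the set of points of $P_j$ at which two indices $t\ne t'$ are
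active. For such a pair,
\begin{equation}\label{eq:pair}
|\nabla(F_{t'}-F_t)-\alpha\nabla X|\le3h_j\theta_j,\qquad
\alpha:=\phi'(t')-\phi'(t),\qquad h_j/4\le|\alpha|\le4h_j .
\end{equation}
Therefore any two points $z,z'$ of $\{F_t=F_{t'}\}$ satisfy
\[
|\xi\cdot(z-z')|\le(\tfrac14+12\theta_j)|z-z'|\le\tfrac12|z-z'|,
\]
so this set lies in a $1$-Lipschitz graph over $\xi^\perp$. At most $C$ indices
are active in a ball of radius $h_j$, and $C3^{-j}h_j^{-d}$ such balls cover
$P_j$. Hence
\begin{equation}\label{eq:Gamma}
\HH^{d-1}(\Gamma_j)\le C3^{-j}/h_j .
\end{equation}
Also $\HH^{d-1}(\Sigma_{\beta_j})\le C\le C3^{-j}/h_j$. Since
$\Sigma_F\cap P_j\subseteq\Sigma_X\cup\Sigma_{\beta_j}\cup\Gamma_j$, item ii)
follows from \eqref{eq:sums}.

For iii), subdivide $P$ into polytopes on which all the functions involved are
affine. Consider an interior point of a facet, lying in $P_j$, with normal
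$\nu$. Let $t$ be active on the negative side and $t'$ on the positive side.
The function $F-F_t$ is nonnegative and vanishes on the negative side. So its
gradient on the positive side, $g:=\nabla(F_{t'}-F_t)$, equals $|g|\nu$, and
\[
[\nabla F]=\phi'(t)[\nabla X]-[\nabla b_t]+|g|\nu .
\]
We put $\zeta:=\phi'(t)$ at such points and $\zeta:=\phi'(X)$ elsewhere. The
last two terms above define $\mu$. The terms $[\nabla b_t]$ have total mass at
most $C\sum_jh_j\theta_j\le Ch^2$. If $g\ne0$, the point lies in $\Gamma_j$,
and \eqref{eq:pair} gives $|g|\ge h_j/8$. By \eqref{eq:defect} and
\eqref{eq:pair},
\[
\fd(\tau|g|\,\nu\otimes\nu)=\frac{2|\Pi_{-\tau}g|^2}{|g|}
\le Ch_j\big(\|\Pi_{-\tau}\nabla X\|_\infty^2+\theta_j^2\big).
\]
We integrate over $\Gamma_j$ and sum over $j$, using \eqref{eq:Gamma} and
\eqref{eq:sums}.
\end{proof}

\subsection{Construction in a cube}\label{sec:cube}
Fix numbers $0<\Lambda_0\le\Lambda_a\le M$, $a=1,\dots,d$. In the application,
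$\Lambda_a$ is the curvature available in the direction $e_a$, and $\Lambda_0$
is the energy gained by smoothing. Set
\[
\Theta_{ab}:=\begin{cases}
\sqrt{\Lambda_a\Lambda_b}&\text{if }\sigma_a=\sigma_b,\\
\sqrt{\Lambda_0\max\{\Lambda_a,\Lambda_b\}}&\text{if }\sigma_a\ne\sigma_b.
\end{cases}
\]
The next lemma approximates a monomial, after adding to it a polynomial $U$.
Later $U$ will be taken out of the quadratic part of the function.

\begin{lemma}\label{lem:mono}
There is $K=K(d)\ge3$ with the following property. Let $h$ be a step, $n\ge3$
and $a\in\{1,\dots,d\}^n$. Let $c_a\in\R$ satisfy $|c_a|\le\Theta_{a_ia_k}$ for
all $i\ne k$. Then there are $u\in\CPWL(P)$ and a polynomial
\begin{equation}\label{eq:U}
U=\frac12\sum_{b=1}^d\sigma_b\gamma_bz_b^2+R,\qquad
0\le\gamma_b\le K^n\Lambda_b,\qquad |\nabla^2R|\le K^n\Lambda_0\ \text{ on }P,
\end{equation}
such that
\[
\|u-U-c_az_{a_1}\cdots z_{a_n}\|_h\le K^nM,\quad
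\df(u)\le K^n(\Lambda_0+Mh^2),\quad \HH^{d-1}(\Sigma_u)\le K^n/h .
\]
\end{lemma}
\begin{proof}
Order the factors so that $\Lambda_{a_1}\le\dots\le\Lambda_{a_n}$, and let
$g_i:=c_az_{a_1}\cdots z_{a_i}$. On $P$,
\begin{equation}\label{eq:gi}
|g_i|\le|c_a|,\qquad|\nabla g_i|\le|c_a|,\qquad|\nabla^2g_i|\le3|c_a| .
\end{equation}
Let $m\in\{2,\dots,n\}$ be the largest index with
$\sigma_{a_2}=\dots=\sigma_{a_m}=:\tau$. For $i=m,\dots,n$ we construct a
polynomial $U_i$ as in \eqref{eq:U}, with $K^i$ in place of $K^n$, and two CPWL
functions $u_i^\pm$ such that
\begin{equation}\label{eq:ind}
\begin{gathered}
\|u_i^\pm-(U_i\pm g_i)\|_h\le K^i\Lambda_{a_i},\qquad
\df(u_i^\pm)\le K^i(\Lambda_0+Mh^2),\\
\HH^{d-1}(\Sigma_{u_i^+}\cup\Sigma_{u_i^-})\le K^i/h .
\end{gathered}
\end{equation}
The lemma follows with $u:=u_n^+$ and $U:=U_n$. Below, $C$ does not depend on
$K$.

\medskip\noindent\textbf{Step 1}: the case $i=m$.
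Let $t:=\Theta_{a_1a_2}/\Lambda_{a_2}\in(0,1]$ and
$\lambda:=\tau6^m\Lambda_{a_2}$. For $\omega\in\{\pm1\}^m$ set
\[
Y_\omega:=\omega_1tz_{a_1}+\sum_{k=2}^m\omega_kz_{a_k},\qquad
\psi_\omega^\pm(y):=\frac{y^2}2\pm\frac{c_a\,\omega_1\cdots\omega_m}{m!\,t\lambda}\,y^m .
\]
Expanding the powers and summing over the signs gives
\begin{equation}\label{eq:polar}
\frac\lambda{2^m}\sum_\omega\psi^\pm_\omega(Y_\omega)=U_m\pm g_m,\qquad
U_m:=\frac\lambda2\Big(t^2z_{a_1}^2+\sum_{k=2}^mz_{a_k}^2\Big).
\end{equation}
If $\sigma_{a_1}=\tau$, then $|\lambda|t^2=6^m\Lambda_{a_1}$. Otherwise
$|\lambda|t^2=6^m\Lambda_0$, and we put the first term of $U_m$ into $R$. In
both cases $U_m$ has the required form, and
$|\lambda|\,|\Pi_{-\tau}\nabla Y_\omega|^2\le6^m\Lambda_0$.

Since $|c_a|\le t\Lambda_{a_2}$, on $[-m,m]$ we have
\[
|(\psi_\omega^\pm)''-1|\le6^{-m}\frac{m^{m-2}}{(m-2)!}\le(e/6)^m\le\frac12 .
\]
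For $Y_\omega\not\equiv0$, let $p:=|\nabla Y_\omega|\le m$ and $X:=Y_\omega/p$.
Let $\phi(x):=p^{-2}\psi^\pm_\omega(px)$ on $[-1,1]$, extended to $\R$ with
$\frac12\le\phi''\le2$. We define $u_m^\pm$ by replacing each term
$\psi^\pm_\omega(Y_\omega)=p^2\phi(X)$ in \eqref{eq:polar} with
$p^2\langle\phi(X)\rangle$. As $X$ is linear, Lemma~\ref{lem:round} gives
\eqref{eq:ind} with $Cm^26^m$ in place of $K^m$. This suffices for $K$ large.

\medskip\noindent\textbf{Step 2}: from $i$ to $i+1$.
Let $m\le i<n$ and $b:=a_{i+1}$. Since $\sigma_{a_2}\ne\sigma_{a_{m+1}}$, the
ordering gives
\begin{equation}\label{eq:ca}
|c_a|\le\Theta_{a_2a_{m+1}}\le\sqrt{\Lambda_0\Lambda_b}.
\end{equation}
Put $\lambda:=\sigma_bK^i\Lambda_b$, $v:=\frac12(u_i^+-u_i^-)$ and
$X^\pm:=z_b\pm v/\lambda$. By \eqref{eq:gi}, \eqref{eq:ind} and \eqref{eq:ca},
\begin{equation}\label{eq:tilt}
\max\{|v/\lambda|,|\nabla v/\lambda|\}\le K^{-i}\sqrt{\Lambda_0/\Lambda_b}+h\le\tfrac14 .
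\end{equation}
So Lemma~\ref{lem:round} applies to $X^\pm$, with $\xi=e_b$ and
$\phi(x)=x^2/2$. Define
\[
u_{i+1}^\pm:=\frac{u_i^++u_i^-}2+\lambda\langle\phi(X^\pm)\rangle,\qquad
U_{i+1}:=U_i+\frac\lambda2z_b^2+\frac{g_i^2}{2\lambda}.
\]
By \eqref{eq:gi} and \eqref{eq:ca}, $|\nabla^2(g_i^2/\lambda)|\le C\Lambda_0$.
Hence $U_{i+1}$ has the required form.

With $\tilde X^\pm:=z_b\pm g_i/\lambda$ we have
$U_{i+1}\pm g_{i+1}=U_i+\lambda\phi(\tilde X^\pm)$ and
\[
\lambda\big(\phi(X^\pm)-\phi(\tilde X^\pm)\big)=\pm\tfrac12(v-g_i)(X^\pm+\tilde X^\pm).
\]
The last factor is bounded, and so is its gradient. Therefore
\[
\|u_{i+1}^\pm-(U_{i+1}\pm g_{i+1})\|_h\le CK^i\Lambda_b .
\]
The area of the creases grows by at most $C/h$. Finally, by
Lemma~\ref{lem:round} iii),
\[
\D^2u_{i+1}^\pm=\frac{1\pm\zeta}2\,\D^2u_i^++\frac{1\mp\zeta}2\,\D^2u_i^-+\lambda\mu,
\qquad|\zeta|\le\tfrac34+2h\le1 .
\]
The first two coefficients lie in $[0,1]$. Since $\Pi_{-\sigma_b}e_b=0$,
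estimate \eqref{eq:tilt} yields
\[
\df(u_{i+1}^\pm)\le\df(u_i^+)+\df(u_i^-)+C|\lambda|\Big(\frac{\Lambda_0}{\Lambda_b}+h^2\Big)
\le CK^i(\Lambda_0+Mh^2).
\]
This proves \eqref{eq:ind} for $i+1$, if $K$ is large.
\end{proof}

A triangulation of $\overline P$ is \emph{graded} if each simplex $T$ satisfies
$|T|\simeq(\diam T)^d$, and $\diam T\simeq s(z)+\eps^2$ for all $z\in T$.

\begin{proposition}\label{prop:cube}
There is $\kappa_0=\kappa_0(d)>0$ such that the following holds for
$0<\kappa\le\kappa_0$. Suppose that $\Lambda_b=|\lambda_b|+\Lambda_0$, where
$\sigma_b\lambda_b\ge0$. Let
\[
W=\ell+\frac12\sum_{b=1}^d\lambda_bz_b^2+\sum_{n\ge3}\ \sum_{a\in\{1,\dots,d\}^n}c_az_{a_1}\cdots z_{a_n},
\]
where $\ell$ is affine and $|c_a|\le\kappa^{n-2}\Theta_{a_ia_k}$ for all
$i\ne k$. Let $w\in C^2(\overline P)$ satisfy $|\nabla^2(w-W)|\le M\eps^2$, and
let $I$ be the interpolation on a graded triangulation. Then there is
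$u\in\CPWL(P)$, with $u=Iw$ on $\partial P$, such that
\begin{gather}
|u-w|\le CM\ \text{ in }P,\qquad|\nabla(u-w)|\le CM\eps^2\ \text{ in }P_J,\qquad
\HH^{d-1}(\Sigma_u)\le C/\eps,\label{eq:c1}\\
|\D^2_1u|(P)\le\int_P\sigma\cdot\nabla^2w\dd z+C(\kappa\Lambda_0+M\eps^2).\label{eq:c2}
\end{gather}
The constant $C$ does not depend on $\kappa$.
\end{proposition}
\begin{proof}
Write $\varrho:=\kappa\Lambda_0+M\eps^2$.

\medskip\noindent\textbf{Step 1}: summing the monomials.
Let $q:=2dK$. For $\kappa_0$ small,
\begin{equation}\label{eq:kappa}
\sum_{n\ge3}q^{17n}\kappa^{n-2}\le C\kappa\le1 .
\end{equation}
We discard the degrees $n$ with $q^n>\eps^{-1/8}$. For them
$1\le\eps^2q^{16n}$, so by \eqref{eq:gi} and \eqref{eq:kappa} they contribute
at most $3M\eps^2$ to $|\nabla^2W|$.

For each remaining $n$ and each $a$, apply Lemma~\ref{lem:mono} to
$\kappa^{2-n}c_a$ with the step $h=q^n\eps$, and multiply the result by
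$\kappa^{n-2}$. Note that $\|\cdot\|_\eps\le q^{2n}\|\cdot\|_h$. Add all these
functions. By \eqref{eq:kappa}, the polynomials \eqref{eq:U} add up to
$\frac12\sum_b\sigma_b\gamma_bz_b^2+R$, where
\[
0\le\gamma_b\le C\kappa\Lambda_b\le|\lambda_b|+C\kappa\Lambda_0,\qquad
|\nabla^2R|\le C\kappa\Lambda_0 .
\]
Add also $\ell+\sum_b\sigma_b(|\lambda_b|-\gamma_b)_+\langle z_b^2/2\rangle$,
with step $\eps$. Call $u_0$ the resulting CPWL function, and $\tilde u$ the
polynomial that it approximates. Apart from $R$, the coefficient of
$\frac12\sigma_bz_b^2$ in $\tilde u$ is $\max\{|\lambda_b|,\gamma_b\}$. This
differs from $|\lambda_b|$ by at most $C\kappa\Lambda_0$. Using
\eqref{eq:kappa} again, and $\sum_n(dK/q)^n\le1$ for the area, we obtain
\[
|\nabla^2(w-\tilde u)|\le C\varrho,\quad\|u_0-\tilde u\|_\eps\le CM,\quad
\df(u_0)\le C\varrho,\quad\HH^{d-1}(\Sigma_{u_0})\le C/\eps .
\]
Moreover $|\nabla^2w|+|\nabla^2\tilde u|\le CM$.

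\medskip\noindent\textbf{Step 2}: the remainder.
By \eqref{eq:P1}, for $g\in C^2(\overline P)$ and every simplex $T$,
\begin{equation}\label{eq:Ig}
|\D^2_1Ig|(T\cap P)\le C|T|\,\|\nabla^2g\|_{L^\infty(P)} .
\end{equation}
The facets of the triangulation have total area at most
$C\int_P(s+\eps^2)^{-1}\le C/\eps$. So $u_1:=u_0+I(w-\tilde u)$ satisfies
$\df(u_1)\le C\varrho$, $\HH^{d-1}(\Sigma_{u_1})\le C/\eps$ and
$|u_1-w|\le CM$.

\medskip\noindent\textbf{Step 3}: the boundary values.
Let $v:=u_1-Iw=u_0-I\tilde u$. Since $2^{-J}\eps\le3^{-J}\le\eps^2$, Step~1 and
\eqref{eq:P1} give $|v|\le C_1M\eps^4$ and $|\nabla v|\le C_1M\eps^2$ in $P_J$.
Put $\beta:=6C_1M\eps^2s$ and
\[
u:=Iw+\max\{-\beta,\min\{v,\beta\}\}\ \text{ in }P_J,\qquad
u:=u_1\ \text{ in }P\setminus P_J .
\]
As $3^{-J}>\eps^2/3$, we have $u=u_1$ where $s\ge3^{-J}/2$. Thus $u$ is CPWL,
and $u=Iw$ on $\partial P$.

The layer $P_J$ is the union of $2d$ convex sets on which $s$ is affine, and
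$|\nabla v|\le|\nabla\beta|/6$. So $P_J\cap\{|v|=\beta\}$ lies in $4d$ graphs
of $1$-Lipschitz functions and has area at most $C$. This gives \eqref{eq:c1}.
On this set the jump of $\nabla u$ is at most $CM\eps^2$. On
$P_J\cap\{|v|>\beta\}$ we have $u=Iw\pm\beta$, whose energy there is at most
$CM\eps^2$ by \eqref{eq:Ig}. Hence $\df(u)\le C\varrho$.

Finally,
\[
|\D^2_1u|(P)=\df(u)+\int_P\sigma\cdot\nabla^2w\dd z+\sigma\cdot\D^2(u-w)(P).
\]
By the divergence theorem and \eqref{eq:c1}, the last term is at most
$CM\eps^2$.
\end{proof}

\subsection{Smoothing at a variable scale}\label{sec:smooth}
Let $\rho(y):=c_d(1+|y|^2)^{-(d+4)/2}$, normalized to have integral $1$, and
\[
\rho_t(x):=t^{-d}\rho(x/t)=c_d\,t^4(t^2+|x|^2)^{-(d+4)/2}.
\]
Let $g\in\BH(\R^d)$ be affine outside a compact set. Writing $y:=(z-x)/t$, we
set
\[
G(x,t):=(\rho_t*g)(x),\qquad H_g(x,t):=\int(1+|y|^2)\rho_t(z-x)\dd|\D^2_1g|(z).
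\]
Then $\int H_g(x,t)\dd x\le C|\D^2_1g|(\R^d)$. Because of the polynomial tails,
$\rho_t(z-x)$ and $H_g(x,t)$ change only by a bounded factor when $x$ moves by
at most $t$ and $t$ changes by a bounded factor. We call this the
\emph{Harnack property}.

\begin{lemma}\label{lem:G}
With derivatives taken in $(x,t)\in\R^d\times(0,\infty)$,
\begin{gather}
\nabla^2G=\int\tau\,(\nu,\nu\cdot y)\otimes(\nu,\nu\cdot y)\,\rho_t(z-x)\dd\mm_g(z,\nu,\tau),
\label{eq:G1}\\
t^{-1}|\partial_tG|+|\nabla^2G|+t|\nabla^3G|\le CH_g .\label{eq:G2}
\end{gather}
\end{lemma}
\begin{proof}
For smooth $g$, \eqref{eq:G1} follows by differentiating
$G=\int g(x+ty)\rho(y)\dd y$ twice. Since
$\nabla\big((1+|y|^2)\rho\big)=-(d+2)y\rho$, an integration by parts also gives
\[
\partial_tG=\frac t{d+2}\int\Delta g(x+ty)\,(1+|y|^2)\rho(y)\dd y .
\]
Both identities are linear in $\D^2g$ and extend to all $g$ by mollification.
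They imply \eqref{eq:G2}; for the third derivatives one differentiates the
kernel in \eqref{eq:G1}.
\end{proof}

Let now $\Omega,\delta,\eta$ be as in Theorem~\ref{thm:main}. Put
$\eps(x):=\eps_1\sqrt{\eta(x)}$. The small constant $\eps_1=\eps_1(d)\le\eps_0$
will be chosen last, and no other constant depends on it.

For each $\vartheta\in(0,\frac1{100}]$, the Whitney covering argument
\cite[Section 1.4]{HorB} gives a locally finite family of balls
$B_i=B_{\vartheta\delta(x_i)}(x_i)$ and a partition of unity
$\varphi_i\in C_c^\infty(B_i)$ on $\Omega$. The balls $4B_i$ have bounded
overlap, and $|\nabla^l\varphi_i|\le C(\vartheta\delta(x_i))^{-l}$ for $l\le2$.
With $\vartheta=\frac1{100}$, the function
$r:=\sum_i\eps(x_i)\delta(x_i)\varphi_i$ satisfies
\begin{equation}\label{eq:r}
r\simeq\eps\delta,\qquad|\nabla r|\le C\eps\le1,\qquad r|\nabla^2r|\le C\eps^2 .
\end{equation}
We keep this $r$. From now on $B_i$ and $\varphi_i$ refer to a smaller
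$\vartheta=\vartheta(d)$, chosen so that the balls
$\hat B_z:=B_{6\vartheta\delta(z)}(z)$ satisfy
\begin{equation}\label{eq:hatB}
6\vartheta\delta(z)\sup_{\hat B_z}|\nabla r|\le\tfrac12\inf_{\hat B_z}r .
\end{equation}
For $x\in\Omega$, $z\in\R^d$ and $\nu\in S^{d-1}$, let
\[
\hat\nu=\hat\nu(x,z,\nu):=\nu+(\nu\cdot y)\nabla r(x),\qquad y=\frac{z-x}{r(x)} .
\]
By \eqref{eq:G1} and the chain rule,
\begin{equation}\label{eq:chain}
\nabla_x^2\big(G(x,r(x))\big)=\int\tau\,\hat\nu\otimes\hat\nu\,\rho_{r(x)}(z-x)\dd\mm_g
+\partial_tG\,\nabla^2r .
\end{equation}
The next lemma shows that the variation of the scale affects the energy only at
second order.

\begin{lemma}\label{lem:scale}
For all $z\in\Omega$ and $\nu\in S^{d-1}$,
\[
\int_{\hat B_z}|\hat\nu|^2\rho_{r(x)}(z-x)\dd x\le1+C\eps(z)^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:hatB}, $|y|\sup_{\hat B_z}|\nabla r|\le\frac12$ for
$x\in\hat B_z$. So $x\mapsto y$ is injective on $\hat B_z$, with Jacobian
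$r^{-d}(1+y\cdot\nabla r)$. By \eqref{eq:r},
$|\nabla r(x)-\nabla r(z)|\le C\eps(z)^2|y|$. Hence
\[
\frac{|\hat\nu|^2}{1+y\cdot\nabla r(x)}\le
1+2(\nu\cdot y)(\nu\cdot\nabla r(z))-y\cdot\nabla r(z)+C\eps(z)^2|y|^2 .
\]
For $C$ large, the right-hand side is positive for all $y\in\R^d$. We integrate
it against $\rho$ over $\R^d$, and the linear terms vanish.
\end{proof}

\subsection{Proof of the main result}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the notation of Section~\ref{sec:smooth}.

\medskip\noindent\textbf{Step 1}: a smooth approximation.
Let $E_i:=|\D^2_1f|(4B_i)$, and let $\ell_i$ be the affine function in
Poincar\'e's inequality on $4B_i$. Let $\psi_i\in C_c^\infty(4B_i)$ be a
standard cut-off, equal to $1$ on $3B_i$. The function
$f_i:=\ell_i+\psi_i(f-\ell_i)$ equals $f$ on $3B_i$, and
$|\D^2_1f_i|(\R^d)\le CE_i$. Define
\[
G_i(x,t):=(\rho_t*f_i)(x),\qquad w_i(x):=G_i(x,r(x)),\qquad w:=\sum_i\varphi_iw_i .
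\]
By \eqref{eq:G2}, almost everywhere in $B_i$,
\begin{equation}\label{eq:wf0}
|w_i-f|(x)\le C\int_0^{r(x)}tH_{f_i}(x,t)\dd t .
\end{equation}
Integrating over $B_i$ and summing over $i$, we get
\begin{equation}\label{eq:wf}
\int_\Omega r^{-2}|w-f|\dd x\le C|\D^2_1f|(\Omega).
\end{equation}

If $x\in2B_i\cap B_k$, then $g:=f_i-f_k$ vanishes on $B_{c\delta(x)}(x)$. So
$H_g(x,t)\le C\eps^2\delta^{-d}(E_i+E_k)$ for $t\le r(x)$. Also $G(x,t)$ and
$\nabla_xG(x,t)$ tend to $0$ as $t\to0$. Integrating \eqref{eq:G2} in $t$ and
using \eqref{eq:r}, we find
\[
|\nabla^l(w_i-w_k)|(x)\le Cr^{2-l}\eps^2\delta^{-d}(E_i+E_k),\qquad l=0,1,2 .
\]
Since $w-w_i=\sum_k\varphi_k(w_k-w_i)$, it follows that
\begin{equation}\label{eq:wwi}
|\nabla^2(w-w_i)|(x)\le C\eps^2\delta^{-d}\sum_{k:\,x\in2B_k}E_k
\qquad\text{for }x\in2B_i .
\end{equation}
Finally we set
\[
\mathsf e(x):=\int_{\{z:\,x\in\hat B_z\}}|\hat\nu|^2\rho_{r(x)}(z-x)\dd\mm_f(z,\nu,\tau).
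\]
By Fubini's theorem and Lemma~\ref{lem:scale},
\begin{equation}\label{eq:e}
\int_\Omega\mathsf e\dd x\le\int_\Omega(1+C\eps^2)\dd|\D^2_1f| .
\end{equation}

\medskip\noindent\textbf{Step 2}: cubes and triangulation.
Let $\kappa_1\in(0,1)$ be a small constant. It is fixed at the end of Step~4,
and until then no constant depends on it. Consider the maximal closed dyadic
cubes $Q\subseteq\Omega$ with $\diam Q\le\kappa_1\min_Qr$. They form a locally
finite tiling of $\Omega$. We denote their interiors by $P$, their centres by
$x_P$ and their diameters by $L_P$, and we put $\eps_P:=\eps(x_P)$. By
maximality, $\kappa_1r/4\le L_P\le\kappa_1r$ on $\overline P$.

Starting from $\overline P$, split a cube into $2^d$ equal cubes as long as it
touches $\partial P$ and has diameter larger than $\eps_P^2L_P$. Each final
cube $Q$ satisfies $\diam Q\simeq\dist(x,\partial P)+\eps_P^2L_P$ for all
$x\in Q$. So touching cubes have comparable sizes, also across $\partial P$.
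Section~\ref{sec:triang} gives a triangulation of $\Omega$ whose restriction to
each $\overline P$ is graded, after rescaling. Let $I$ be its interpolation
operator.

For each $P$ choose $i=i(P)$ with $x_P\in B_i$, and set
\[
M_P:=H_{f_i}(x_P,r(x_P))+\delta(x_P)^{-d}\sum_{k:\,2B_k\cap P\ne\emptyset}E_k .
\]
For $\eps_1$ small, $\overline P\subseteq2B_i$, and $P\subseteq3B_k$ for all $k$
in the sum. By the Harnack property,
\[
\sum_{P:\,i(P)=i}|P|\,H_{f_i}(x_P,r(x_P))\le C\int H_{f_i}(x,r(x_i))\dd x\le CE_i .
\]
Therefore
\begin{equation}\label{eq:MP}
\sum_PM_P|P|\le C|\D^2_1f|(\Omega),\qquad
\sum_P\eps_P^2M_P|P|\le C\int_\Omega\eps^2\dd|\D^2_1f| .
\end{equation}
If $M_P=0$, then $w$ is affine on $P$ and we put $u:=w$ there. In the next two
steps we fix $P$ with $M_P>0$, and write $x_0,r_0,\eps,L$ for
$x_P,r(x_P),\eps_P,L_P$.

\medskip\noindent\textbf{Step 3}: the Taylor coefficients.
Let $\bar r(x):=r_0+\nabla r(x_0)\cdot(x-x_0)$ and $W(x):=G_i(x,\bar r(x))$. On
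$P$, \eqref{eq:r} gives $|\nabla^l(r-\bar r)|\le C\eps^2r_0^{1-l}$ for $l\le2$.
By \eqref{eq:G2}, the Harnack property and \eqref{eq:wwi},
\begin{equation}\label{eq:wW}
|\nabla^2(w-W)|\le C\eps^2M_P\qquad\text{on }P .
\end{equation}
Put $\pi:=\rho_{r_0}(z-x_0)\,\mm_{f_i}$, $y_0:=(z-x_0)/r_0$ and
$\nu^0:=\hat\nu(x_0,z,\nu)$. Then $\int(1+|y_0|^2)\dd\pi\le M_P$. Formula
\eqref{eq:chain} holds for $W$ with $\bar r$ in place of $r$, and its last term
then vanishes. Rotate the coordinates so that
\[
\nabla^2W(x_0)=\int\tau\,\nu^0\otimes\nu^0\dd\pi=\diag(\lambda_1,\dots,\lambda_d).
\]
Choose $\sigma_a\in\{\pm1\}$ with $\sigma_a\lambda_a\ge0$, and define
\[
\Lambda_0:=2\int|\Pi_{-\tau}\nu^0|^2\dd\pi+\eps^2M_P,\qquad
\Lambda_a:=|\lambda_a|+\Lambda_0\le CM_P .
\]
We have
$\int(\nu^0_a)^2\dd\pi=|\lambda_a|+2\int_{\{\tau\ne\sigma_a\}}(\nu_a^0)^2\dd\pi$.
So the functions $N_a:=|\nu^0_a|+\eps(1+|y_0|)$ satisfy
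\[
\int N_a^2\dd\pi\le C\Lambda_a,\qquad\int_{\{\tau\ne\sigma_a\}}N_a^2\dd\pi\le C\Lambda_0 .
\]
By the Cauchy--Schwarz inequality, $\int N_aN_b\dd\pi\le C\Theta_{ab}$. When
$\sigma_a\ne\sigma_b$, we apply it separately on $\{\tau\ne\sigma_a\}$ and on
$\{\tau\ne\sigma_b\}$.

For complex $x$ with $|x-x_0|\le r_0/10$,
\[
\Big|\bar r(x)^2+\sum_k(z_k-x_k)^2-\big(r_0^2+|z-x_0|^2\big)\Big|
\le\tfrac13\big(r_0^2+|z-x_0|^2\big).
\]
So the integrand in the formula for $\nabla^2W$ extends holomorphically to this
complex ball. There the kernel is bounded by $C\rho_{r_0}(z-x_0)$, and the
$a$-th component of $\hat\nu$ is bounded by $CN_a$. Hence
$|\partial_a\partial_bW|\le C\Theta_{ab}$ in the ball.

By Cauchy's estimates, the Taylor coefficients
$c_a=\frac{L^{n-2}}{n!}\partial_{a_1}\cdots\partial_{a_n}W(x_0)$ of
$z\mapsto L^{-2}W(x_0+Lz)$ satisfy
\[
|c_a|\le(C_2\kappa_1)^{n-2}\Theta_{a_ja_k}\qquad\text{for }n\ge3,\ j\ne k .
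\]
For $\kappa_1$ small, the series converges to this function on the rescaled
cube. In view of \eqref{eq:wW}, Proposition~\ref{prop:cube} applies to
$L^{-2}w(x_0+Lz)$, with $\kappa=C_2\kappa_1$ and $M=CM_P$. Scaling back, we get
$u\in\CPWL(P)$ with $u=Iw$ on $\partial P$ and
\begin{gather}
|u-w|\le CM_PL^2\ \text{ in }P,\qquad
|\nabla(u-w)|\le CM_P\eps^2L\ \text{ near }\partial P,\label{eq:u1}\\
\HH^{d-1}(\Sigma_u\cap P)\le CL^{d-1}/\eps,\label{eq:u2}\\
|\D^2_1u|(P)\le\int_P\big(\sigma\cdot\nabla^2w+C\kappa_1\Lambda_0+C\eps^2M_P\big)\dd x .
\label{eq:u3}
\end{gather}

\medskip\noindent\textbf{Step 4}: the gain due to smoothing.
Let $x\in P$. By \eqref{eq:chain}, \eqref{eq:G2}, \eqref{eq:wwi} and
\eqref{eq:defect},
\[
\sigma\cdot\nabla^2w(x)\le\int\big(|\hat\nu|^2-2|\Pi_{-\tau}\hat\nu|^2\big)
\rho_{r(x)}(z-x)\dd\mm_{f_i}+C\eps^2M_P .
\]
Consider the term $|\hat\nu|^2$. Over $z\in3B_i$ we have $\mm_{f_i}=\mm_f$ and
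$x\in\hat B_z$, so these points contribute at most $\mathsf e(x)$. The other
points satisfy $|z-x|\ge c\delta(x)$, and contribute at most
$C\eps^2\delta^{-d}E_i\le C\eps^2M_P$.

For the second term we use $\rho_{r(x)}(z-x)\ge c\rho_{r_0}(z-x_0)$ and
$|\hat\nu-\nu^0|\le C\eps(1+|y_0|)$. We obtain
\[
\sigma\cdot\nabla^2w(x)\le\mathsf e(x)-c\Lambda_0+C\eps^2M_P .
\]
We now fix $\kappa_1=\kappa_1(d)$ so small that $-c\Lambda_0$ absorbs the term
$C\kappa_1\Lambda_0$ in \eqref{eq:u3}. Then
\begin{equation}\label{eq:u4}
|\D^2_1u|(P)\le\int_P\mathsf e\dd x+C\eps_P^2M_P|P| .
\end{equation}

\medskip\noindent\textbf{Step 5}: conclusion.
The functions built in the various cubes agree with $Iw$ on the boundaries, so
they define $u\in\CPWL_\loc(\Omega)$. Since $\nabla w$ is continuous,
\eqref{eq:u1} gives
\[
|\D^2_1u|\Big(\bigcup_P\partial P\Big)\le C\sum_P\eps_P^2M_P|P| .
\]
Together with \eqref{eq:u4}, \eqref{eq:e} and \eqref{eq:MP}, this yields
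\[
|\D^2_1u|(\Omega)\le\int_\Omega(1+C\eps_1^2\eta)\dd|\D^2_1f| .
\]
We fix $\eps_1$ with $C\eps_1^2\le1$, which proves \eqref{eq:m1}.

Now $L_P^2\simeq r^2\simeq\eta\delta^2$ and $\eps_PL_P\simeq\eta\delta$ on $P$.
So \eqref{eq:m2} follows from \eqref{eq:wf}, \eqref{eq:u1} and \eqref{eq:MP}.
By \eqref{eq:u2},
$\HH^{d-1}(\Sigma_u\cap\overline P)\le C\int_P(\eta\delta)^{-1}\dd x$. If
$\overline P$ meets $A$, then $P\subseteq A^*$. This gives \eqref{eq:m3}.

Finally, if $f\in C^2(\Omega)$, then
$|\nabla^2f_i|\le C\|\nabla^2f\|_\infty$. So $H_{f_i}$ and $M_P$ are bounded by
$C\|\nabla^2f\|_\infty$, and the pointwise estimate follows from
\eqref{eq:wf0} and \eqref{eq:u1}.
\end{proof}

\section{Optimality of the rate}\label{sec:lower}
In this section $d\ge3$. We prove the following result, which gives the lower
bound in \eqref{eq:intro} once $f$ is normalized to have energy $1$.

\begin{theorem}\label{thm:lower}
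Let $\Omega\subseteq\R^d$ be open and nonempty, with $d\ge3$. There are
$f\in C_c^\infty(\Omega)$ and $c>0$ with the following property. For every
$u\in\CPWL_\loc(\Omega)$, the error
\[
\eta:=\|u-f\|_{L^1(\Omega)}+\big(|\D^2_1u|(\Omega)-|\D^2_1f|(\Omega)\big)_+
\]
satisfies
\[
\eta\ge\frac c{1+\HH^{d-1}(\Sigma_u)} .
\]
If $\Omega$ is covered by $N$ closed convex sets $K$ such that $u$ is affine on
each $K\cap\Omega$, then also $\eta\ge cN^{-2/(d+1)}$.
\end{theorem}
The proof is in Section~\ref{sec:lowerproof}. In this section, constants may
depend on the objects constructed in the next lemma, but never on $u$.

\subsection{A function with non-integrable eigenspaces}
\begin{lemma}\label{lem:example}
There are $f\in C^\infty_c(\Omega)$, a field of symmetric matrices
$\sigma\in C_c^\infty(\Omega)^{d\times d}$, and a ball $B_0\Subset\Omega$ with
centre $x_*$, such that:
\begin{enumerate}[label=\rm\roman*)]
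\item the eigenvalues of $\sigma$ lie in $[-1,1]$, and
$\sigma\cdot\nabla^2f=|\nabla^2f|_1$;
\item on $\overline B_0$ the matrix $\nabla^2f$ has $d-1$ negative eigenvalues
and one positive eigenvalue $\lambda$, with a smooth unit eigenvector $n$, and
$\sigma=2n\otimes n-\mathrm{Id}$;
\item there are smooth vector fields $X,Y$ on $\overline B_0$, orthogonal to
$n$ and of length at most $1$, with $n\cdot[X,Y]\ne0$ at $x_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
By translation and scaling we assume $B_6(0)\subseteq\Omega$. Choose a smooth
$g:[0,\infty)\to\R$ which is constant on $[0,1]$, concave on $[1,2]$, affine on
$[2,3]$, convex on $[3,4]$ and zero on $[4,\infty)$, with $g''(\frac72)>0$.
Then $g'\le0$ and $g'(\frac72)<0$. The Hessian of $f_0(x):=g(|x|)$ has the
radial eigenvalue $g''$ and the tangential eigenvalues $g'/|x|$.

Let $\psi,\beta:[0,\infty)\to[0,1]$ be smooth, with $\psi=1$ on $[0,4]$,
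$\psi=0$ on $[5,\infty)$, $\beta=0$ on $[0,2]$ and $\beta=1$ on $[3,\infty)$.
Then i) holds for $f_0$ and
\[
\sigma_0(x):=\psi(|x|)\Big(2\beta(|x|)\frac{x\otimes x}{|x|^2}-\mathrm{Id}\Big).
\]
Item ii) holds for this pair on a small ball $B_0$ centred at
$x_*:=\frac72e_1$.

Take $\chi\in C_c^\infty(B_0)$ equal to $1$ near $x_*$, and set
\[
f:=f_0+\alpha\chi(x)\big(x_2^2+(x_1-\tfrac72)x_2x_3\big).
\]
For small $\alpha>0$ the signature of the Hessian on $\overline B_0$ is
unchanged. We put $\sigma:=2n\otimes n-\mathrm{Id}$ in $B_0$ and
$\sigma:=\sigma_0$ elsewhere. The two formulas agree near $\partial B_0$, so i)
and ii) hold.

At $x_*$ the Hessian of $f$ is $\diag(\lambda_1,\dots,\lambda_d)$, with
$\lambda_1=\lambda$ and $\lambda_2=\lambda_3+2\alpha$. Moreover
$\partial_1\partial_2\partial_3f=\alpha$, and we can take $n=e_1$ there.
Differentiating $\nabla^2f\,n=\lambda n$ gives, at $x_*$,
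\[
e_k\cdot\partial_jn=\frac{\partial_1\partial_j\partial_kf}{\lambda_1-\lambda_k},
\qquad k\ge2 .
\]
Let $X:=e_2-(e_2\cdot n)n$ and $Y:=e_3-(e_3\cdot n)n$. At $x_*$,
\[
n\cdot[X,Y]=X\cdot\partial_Yn-Y\cdot\partial_Xn
=\alpha\Big(\frac1{\lambda_1-\lambda_2}-\frac1{\lambda_1-\lambda_3}\Big)\ne0 .
\qedhere
\]
\end{proof}

\subsection{Proof of the main result}\label{sec:lowerproof}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $f$ from Lemma~\ref{lem:example}. It is not CPWL, so $\eta>0$. We can
assume that $\eta$ is smaller than a constant of our choice. Then
$|\D^2_1u|(\Omega)\le C$, and \eqref{eq:interp} gives
\begin{equation}\label{eq:grad}
\|\nabla(u-f)\|_{L^1(B_0)}\le C\sqrt\eta .
\end{equation}
Let $v:=n\cdot\nabla(u-f)\in\mathrm{BV}(B_0)$.

\medskip\noindent\textbf{Step 1}: the derivatives of $v$ along $n^\perp$.
Write $\D^2u=\tau\,\nu\otimes\nu\,|\D^2_1u|$, with $\tau=\pm1$ and $|\nu|=1$.
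By Lemma~\ref{lem:example} i) and an integration by parts,
\[
\int_\Omega(1-\tau\,\sigma\nu\cdot\nu)\dd|\D^2_1u|
=|\D^2_1u|(\Omega)-|\D^2_1f|(\Omega)
-\int_\Omega(u-f)\sum_{j,k}\partial_j\partial_k\sigma_{jk}\dd x\le C\eta .
\]
The integrand on the left is nonnegative. In $B_0$, with $p:=(\nu\cdot n)^2$,
it is at least
\[
1-|2p-1|\ge2p(1-p)\ge2(\nu\cdot n)^2(\nu\cdot X)^2 .
\]
By the Cauchy--Schwarz inequality, the measure $(n\otimes X)\cdot\D^2u$ has
mass at most $C\sqrt\eta$ in $B_0$. Since $\nabla^2f\,n\cdot X=0$,
\[
X\cdot\D v=(n\otimes X)\cdot\D^2u+\partial_Xn\cdot\nabla(u-f)\dd x .
\]
The same holds for $Y$. With \eqref{eq:grad} we conclude that
\begin{equation}\label{eq:horiz}
|X\cdot\D v|(B_0)+|Y\cdot\D v|(B_0)\le C\sqrt\eta .
\end{equation}

\medskip\noindent\textbf{Step 2}: the commutator.
Fix a ball $B\Subset B_0$ centred at $x_*$, so small that
$|n\cdot[X,Y]|\ge c$ on $B$ and $|\nabla f(x)-\nabla f(x')|\ge c|x-x'|$ for
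$x,x'\in B$. Let $\Phi^X,\Phi^Y$ be the flows of $X,Y$. For small $t>0$ and
$x\in B$,
\[
\Psi_t(x):=\Phi^Y_{-t}\circ\Phi^X_{-t}\circ\Phi^Y_t\circ\Phi^X_t(x)=x+t^2Z_t(x),
\]
where $Z_t(x)$ is smooth in $(t,x)$ up to $t=0$, and $Z_0=[X,Y]$.

On a fixed compact subset of $B_0$, the $L^1$ norm of $v\circ\Phi^X_{\pm t}-v$
is at most $Ct\,|X\cdot\D v|(B_0)$, and likewise for $Y$. For smooth $v$ this
follows by integrating along the flow. The general case follows by
mollification, since $X$ is continuous and $\D v$ is a finite measure. Using
this four times, together with \eqref{eq:horiz}, we get
\begin{equation}\label{eq:comm}
\int_B|v\circ\Psi_t-v|\dd x\le Ct\sqrt\eta .
\end{equation}

\medskip\noindent\textbf{Step 3}: many short segments meet a crease.
By \eqref{eq:grad}, for a large constant $C_3$ the set
\[
E:=\{x\in B\setminus\Sigma_u:|\nabla(u-f)(x)|\le C_3\sqrt\eta\}
\]
has measure at least $\frac34|B|$. Let $E_0$ be the set of $x\in E$ for which
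the segment from $x$ to $x':=\Psi_t(x)$ does not meet $\Sigma_u$. For
$x\in E_0$ we have $\nabla u(x')=\nabla u(x)$, and therefore
\begin{align*}
v(x')-v(x)&=(n(x')-n(x))\cdot\nabla(u-f)(x)-n(x')\cdot(\nabla f(x')-\nabla f(x))\\
&=-t^2\big(\lambda\,n\cdot[X,Y]\big)(x)+O(t^3+t^2\sqrt\eta).
\end{align*}
So $|v\circ\Psi_t-v|\ge ct^2$ on $E_0$, if $t$ and $\eta$ are small. By
\eqref{eq:comm}, $|E_0|\le C\sqrt\eta/t$. We take $t:=C_4\sqrt\eta$ with $C_4$
large, which is allowed for small $\eta$, and obtain
\begin{equation}\label{eq:many}
|E\setminus E_0|\ge\tfrac12|B| .
\end{equation}

\medskip\noindent\textbf{Step 4}: counting.
Let $\Gamma$ be a set contained in countably many Lipschitz hypersurfaces.
Suppose that $x\in B$ and $x+\theta Z_t(x)=q$, with
$(q,\theta)\in\Gamma\times[0,t^2]$. As $Z_t$ is bounded in $C^1$ and $t$ is
small, $x$ is a $C$-Lipschitz function of $(q,\theta)$. Hence
\begin{equation}\label{eq:shadow}
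\big|\{x\in B:[x,\Psi_t(x)]\cap\Gamma\ne\emptyset\}\big|\le Ct^2\HH^{d-1}(\Gamma).
\end{equation}
With $\Gamma=\Sigma_u$, \eqref{eq:many} and \eqref{eq:shadow} give
$c\le\eta\,\HH^{d-1}(\Sigma_u)$. This is the first claim.

For the second claim, let $K$ be one of the convex sets, with interior
$K^\circ$. Since $\nabla u$ is constant on $K^\circ\cap\Omega$, the choice of
$B$ gives $\diam(E\cap K^\circ)\le C\sqrt\eta$. For
$x\in(E\setminus E_0)\cap K^\circ$, the segment $[x,\Psi_t(x)]$ meets
$\partial K$. All these segments lie in one ball $B'$ of radius $C\sqrt\eta$.
By convexity, $\HH^{d-1}(\partial K\cap B')\le C\eta^{(d-1)/2}$. So
\eqref{eq:shadow} gives
\[
|(E\setminus E_0)\cap K|\le C\eta^{(d+1)/2}.
\]
Summing over $K$ and using \eqref{eq:many}, we get $c\le N\eta^{(d+1)/2}$.
\end{proof}

\end{document}
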